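\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ord}{\operatorname{ord}}

\title{On the absence of Lax pairs for higher order pulson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fifth order equation
$$
m_t+um_x+2u_xm=0,\qquad m=u_{4x}-5u_{xx}+4u,
$$
for which Holm and Hone gave heuristic evidence of non-integrability.
We prove that each of its zero curvature representations, of any size
and involving derivatives of any order, is locally gauge equivalent to
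an abelian one built from three conservation laws. Nonlinear and
nonlocal prolongations of finite rank are abelian as well. The equation
has only three symmetries, even when nonlocal variables are allowed, and
its Lie--Poisson operator is the only pseudo-differential Hamiltonian
operator, up to a factor. These results hold for every invertible even
inertia operator of order at least four with constant coefficients. The
classification of prolongations extends to the corresponding
$b$-families, for all but at most two nonzero values of $b$.
\end{abstract}

\section{Introduction}

Our starting point is the fifth order partial differential equation (PDE)
\begin{equation}
u_{4x,t}-5u_{xxt}+4u_t+uu_{5x}+2u_xu_{4x}-5uu_{3x}-10u_xu_{xx}+12uu_x=0 .
\label{fifth}
\end{equation}
It is the case $b=2$, $A=(1-\partial_x^2)(4-\partial_x^2)$ of the family
\begin{equation}
m_t+um_x+bu_xm=0,\qquad m=A(\partial_x)u,
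\label{fam}
\end{equation}
where throughout $A$ is a monic even polynomial of degree $n\ge4$ with
$A(0)\ne0$. For $b=2$ this family contains the geodesic equations of all
the $H^k$ metrics with integer $k\geq 2$. The excluded degree $n=2$ gives
the integrable Camassa--Holm and Degasperis--Procesi equations
\cite{ch,dhh}. Like them, (\ref{fifth}) has exact multi-pulse solutions
with integrable two-body dynamics, the pulsons of Fringer and Holm
\cite{fh}.

Holm and Hone \cite{hh} argued that (\ref{fifth}) is nevertheless not
integrable. The natural candidates for a second Hamiltonian structure
fail, and so does the Painlev\'e test, for every $b\neq0$. They also found
no Lax pair by the Wahlquist--Estabrook method \cite{we}, assuming that
the spatial matrix is linear in $m$ and that certain commutators vanish.

Later work has excluded further particular structures. Constantin and
Kolev \cite{ck} showed that the $H^k$ equations with $k\ge2$ are not
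bi-Hamiltonian relative to a modified Lie--Poisson bracket, and a class
of nonlocal brackets was treated in \cite{hh2}. Point symmetries and
some conservation laws were computed in \cite{ns,wyht}, and weak
solutions for $n=4$ were studied in \cite{lq}. (The integrable fifth
order equation of \cite{rzq} is related to Camassa--Holm by a
differential substitution, and is not of the form (\ref{fam}) with
$n\geq4$.) Zero curvature representations of unrestricted order have been
analysed by Igonin and Manno \cite{im}, whose theory is for evolution
equations. To our knowledge it has remained open whether (\ref{fifth}) has
any Lax pair.

Here we settle this without an ansatz. By virtue of (\ref{fam}), every
derivative of $u$ is a polynomial in the \emph{local coordinates}
$$
x,\quad t,\quad u_{ij}=\partial_x^i\partial_t^ju\ \ (0\le i<n,\ j\ge0),
\quad m_j=\partial_x^jm\ \ (j\ge0).
$$
A \emph{local function} is an analytic function of finitely many of them.
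We work over $\C$, near a point where $m\ne0$. A \emph{covering}
\cite{kv} is a system
\begin{equation}
w_x=U,\qquad w_t=V,\qquad w\in\C^N,
\label{cov}
\end{equation}
compatible by virtue of (\ref{fam}), where $U,V$ are analytic in $w$ and
in finitely many local coordinates. Lax pairs and pseudopotentials are
coverings, and so are Lax pairs whose coefficients involve the variables
of another covering.

Order $\C$ lexicographically, by real and then imaginary part. Let
$\Gamma$ be the set of roots of $A$, and let $r\ge r'>0$ be the two
largest roots, counted with multiplicity. Our standing assumption is
\begin{equation}
b\ne0,\qquad\text{and}\qquad
b\ne 1+\frac{r'}{r},\ \ 2-\frac{r'}{r}\quad\text{if } r'\ne r .
\label{hyp}
\end{equation}
This always holds for $b=2$. For the operator in (\ref{fifth}) it says
that $b\ne0,\frac32$.

The PDE has local conservation laws $(h_i)_t=(\cF_i)_x$ with densities
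\begin{equation}
h_1=m,\qquad
h_2=\begin{cases}m^{1/b},&b\ne1,\\ m\log m-m,&b=1,\end{cases}\qquad
h_3=\begin{cases}\frac12mu,&b=2,\\ m_x^2/m,&b=-1.\end{cases}
\label{dens}
\end{equation}
For other values of $b$ there is no $h_3$. Our main result is that these
account for every covering.

\begin{theorem}\label{main}
Near a generic point, every covering of (\ref{fam}) is transformed by an
invertible change of $w$, depending on the local coordinates, into
$$
w_x=\sum_ih_i\,v_i(w),\qquad w_t=\sum_i\cF_i\,v_i(w),
$$
where the vector fields $v_i$ commute. Likewise, every compatible linear
system $\Psi_x=U\Psi$, $\Psi_t=V\Psi$ with local coefficients in a matrix
Lie algebra $\mathfrak g$ is gauge equivalent, near a generic point, to
$$
U=\sum_ih_iC_i,\qquad V=\sum_i\cF_iC_i,
$$
with constant commuting $C_i\in\mathfrak g$. In particular, (\ref{dens})
spans the local conservation laws modulo trivial ones.
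\end{theorem}

Generic means outside a proper analytic subset. The theorem applies at
each value of any spectral parameter.

A \emph{symmetry} in a covering is a function of $w$ and the local
coordinates that solves the linearized PDE. A \emph{cosymmetry} solves
the adjoint equation, and a \emph{constant} is annihilated by both total
derivatives. Put $p=m^{1/b}$. We may always adjoin to the covering the
reciprocal variable $X$ defined by $dX=p\,dx-pu\,dt$.

\begin{theorem}\label{cosym}
In any covering, the cosymmetries of (\ref{fam}) are linear combinations,
over the constants, of the variational derivatives
$\rho_i=\delta h_i/\delta m$ and, if $b=2$, of $Xp^{-1}-2tu$. For $b=2$
the symmetries are spanned by $u_x$, $u_t$ and $u+tu_t$.
\end{theorem}

\begin{theorem}\label{ham}
Let $b=2$, and write the linearized equation as
$(\delta m)_t=\cN\delta m$. Let $B$ be a formal pseudo-differential
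operator in $\partial_x$, with coefficients in any covering, such that
\begin{equation}
B_t=\cN B+B\cN^*.
\label{noether}
\end{equation}
Then $B$ is a constant multiple of $m\partial_x+\partial_xm$.
\end{theorem}

Equation (\ref{noether}) says that the flow preserves $B$, as it must if
$B$ is a Hamiltonian operator for it \cite{ff}. So there is no second
Hamiltonian operator, local or pseudo-differential, whether compatible
with the first or not.

The proofs rest on one difference between $n=2$ and $n\ge4$. Regard the
elements of $\ker A$ as vector fields on the line. For Camassa--Holm,
$e^{\pm x}\partial_x$ generate $\mathfrak{sl}_2$. For (\ref{fifth}),
$e^{\pm x}\partial_x$ and $e^{\pm2x}\partial_x$ generate the
infinite-dimensional Witt algebra, and this is too large for a covering
with finitely many variables.

Several of our tools are adapted from earlier work. Formal series for
linearizations come from the symmetry approach \cite{mss}. Treating the
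two characteristics separately, and attaching a Lie algebra to one of
them, is familiar for hyperbolic equations \cite{zs,lss}. The passage
from coverings to cosymmetries is a form of Marvan's characteristic
element \cite{marvan}.

\section{Reciprocal variables and formal expansions}

Fix a covering, and let $F$ be the field of meromorphic germs that depend
on finitely many of its coordinates. Let $D=D_x$ and $D_t$ be the total
derivatives, and let $\K\subset F$ be the kernel of $D$.

Write $\ep_l=\exp(lx)$, and let $\cE$ be the $\C$-span of the monomials
$x^j\ep_l$. We call $l$ the \emph{exponent} of such a monomial. The
monomials have nonzero Wronskians, so they are linearly independent over
$\K$. Put $W=\ker A\subset\cE$, and let $W_l$ be its part of exponent $l$.
The spans of $\cE$ and $W$ over $\K$ are denoted $\K\cE$ and $\K W$.

For $h$ regarded as a density of weight $\beta$, set
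$$
\cL_fh=fh_x+\beta f_xh,\qquad J_h=\beta hD+h_x,\qquad \nabla=D_t+\cL_u ,
$$
so that $J_hf=\cL_fh$. Vector fields have weight $-1$, with bracket
$[f,k]=fk_x-f_xk$. The weight of $m$ is $b$, and cosymmetries have weight
$\la=1-b$. We shall use the identities
\begin{gather}
[\cL_f,\cL_k]=\cL_{[f,k]},\qquad \cL_fJ_h-J_h\cL_f=J_{\cL_fh},
\label{lie}\\
h\cL_fm+m\cL_fh=(fhm)_x\qquad(h\text{ of weight }\la).
\label{parts}
\end{gather}

The PDE reads $\nabla m=0$. With $J=J_m$, its linearization is
$\Lambda=\nabla A+J$, and the adjoint equation is
\begin{equation}
A\nabla\rho=J^*\rho,\qquad J^*\rho=\la m_x\rho-bm\rho_x .
\label{adj}
\end{equation}
The functions in Theorem \ref{cosym} do satisfy it. This follows from
$\nabla1=\la u_x$, $\nabla p^\la=0$ and
\begin{gather*}
\nabla u=u_t,\quad\nabla(Xp^{-1})=0\quad(b=2),\qquad
\nabla\log m=-u_x\quad(b=1),\\
\nabla\big(m_x^2/m^2-2m_{xx}/m\big)=-2u_{3x}\quad(b=-1).
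\end{gather*}
Modulo $x$-derivatives, $(h_i)_t\equiv-\rho_iJu\equiv-m\nabla\rho_i$. The
conservation laws (\ref{dens}) follow, since $uJu=(u^2m)_x$ for $b=2$,
while $mu_x$ and $mu_{3x}$ are $x$-derivatives for even $A$.

Let $\Omega$ be the $F$-vector space whose basis consists of the contact
forms $\delta y=dy-y_x\,dx-y_t\,dt$, where $y$ runs over the coordinates
other than $x,t$. Put $\delta h=\sum_y(\partial h/\partial y)\,\delta y$.
The total derivatives act on $\Omega$ and commute with $\delta$. The forms
$\delta u_{ij}$ and $\delta m_j$ span a subspace $M$ of finite
codimension, and
$$
M=F[D,D_t]\,\delta u\cong F[D,D_t]\,/\,F[D,D_t]\Lambda .
$$
We expand the elements of $\Omega$ in two ways, one for each
characteristic of the PDE.

\subsection*{Expansion in $x$}

Let $M_j$ be spanned by all the $\delta m_k$ and by the $\delta u_{ik}$
with $k\le j$. Each $M_j$ is stable under $D$, and
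$M_{-1}=F[D]\delta m$ is free of rank one. Modulo $M_{-1}$, every
$\omega\in\Omega$ lies in a finite-dimensional $D$-stable space. Hence
$P\omega=Q\,\delta m$ for some $P,Q\in F[D]$ with $P\ne0$.

The formula $\ell(\omega)=P^{-1}Q$ defines the unique $F[D]$-linear map
from $\Omega$ to the division ring $F((D^{-1}))$ with $\ell(\delta m)=1$.
It satisfies
\begin{equation}
\ell(D_t\omega)=\ell(\omega)_t+\ell(\omega)\cN,\qquad
\cN=-\cL_u-JA^{-1},
\label{ellt}
\end{equation}
because the difference of the two sides is $F[D]$-linear in $\omega$ and
vanishes on $\delta m$.

\begin{lemma}\label{indep}
(a) The map $\ell$ is injective on $M$.

(b) If $h\in\K\cE$ and $D^{-1}\circ h\in\ell(M)$, then all exponents of
$h$ lie in $\Gamma$.
\end{lemma}

\begin{proof}
We first show that the series $\ell(\delta u_{ij})$, $\ell(\delta m_j)$
and $D^{-1}\circ x^j\ep_l$ with $l\notin\Gamma$ are linearly independent
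over $F$. Their coefficients are polynomials in the $u_{ij}$ and $m_j$
over $\cE$, so it suffices to check this at one point. Take the solution
$u=1$ at $x=0$. By (\ref{ellt}), their symbols become the expansions at
$\xi=\infty$ of
$$
\frac{\xi^i}{A(\xi)}\Big(-\xi-\frac{bA(0)\xi}{A(\xi)}\Big)^j,\qquad
\xi^j,\qquad \frac{(-1)^jj!}{(\xi+l)^{j+1}} .
$$
In a linear relation, multiply by the highest power of $A$ that occurs as
a denominator. Since $bA(0)\xi$ is coprime to $A$ and $i<n$, the terms
with that denominator vanish. So no function of the first kind occurs,
and the others are plainly independent. This proves (a).

For (b), let $H_1,\dots,H_k$ be the monomials of $h$. Consider the space
of vectors $(c_j)\in F^k$ with $\sum c_jD^{-1}\circ H_j\in\ell(M)$. It is
stable under $D$, so the entries of its reduced echelon basis lie in $\K$.
These entries also lie in the field generated by $\cE$ and the
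$u_{ij},m_j$, over which the space is defined. By (a) they are annihilated
by $\delta$, so they are numbers.

We may therefore assume that $h\in\cE$. The condition
$D^{-1}\circ h\in\ell(M)$ is then invariant under translations of $x$, so
it holds for each component of $h$ of fixed exponent. The independence
proved above gives (b).
\end{proof}

Thus $\cT=\ker\ell$ is finite-dimensional, and it is stable under $D$ and
$D_t$. It contains every form annihilated by $D$, and hence contains
$\delta h$ for all $h\in\K\cE$.

\subsection*{Expansion in $t$}

Let $\langle e,h\rangle$ be Lagrange's bilinear concomitant of $A$, so
that $D\langle e,h\rangle=e\,Ah$ for $e\in W$ and $h\in F$. On $W$ it is a
nondegenerate numerical pairing, under which $W_l$ pairs only with
$W_{-l}$. Choose bases of $W$ with $\langle g_i,f_j\rangle=\delta_{ij}$.
Variation of constants gives
\begin{equation}
D^jh=\sum_i\langle g_i,h\rangle f_i^{(j)}\quad(0\le j<n),\qquad
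\sum_ig_if_i=0 .
\label{varc}
\end{equation}
Put $z_i=\langle g_i,u\rangle$, so that $Dz_i=g_im$.

The derivatives in the reciprocal variables, $D_X=p^{-1}D$ and
$D_T=D_t+uD$, commute. The forms $D_T^j\delta z_i$ and $\delta m_k$ are a
basis of $M$, and $D_T\delta m_k$ is a combination of
$\delta m_0,\dots,\delta m_k$ and the $\delta z_i$. So the $\delta z_i$
generate a free $F[D_T]$-submodule of $\Omega$ with torsion quotient. They
are therefore a basis, over $F((D_T^{-1}))$, of
$$
\widehat\Omega=F((D_T^{-1}))\otimes_{F[D_T]}\Omega .
$$
The \emph{order} of an element of $\widehat\Omega$ is the highest power of
$D_T$ in it, and $\ord h$ denotes the order of $\delta h$. From
$(D_T+bu_x)\delta m=-J\delta u$ we get $\ord m=-1$.

The operator $D_X$ acts on $\widehat\Omega$ by the Leibniz rule and does
not raise the order. Hence $D=pD_X$ and $D_t=D_T-uD$ also act, and $D_t$
raises the order by one while preserving leading coefficients. So $D_t$ is
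invertible, and there is a unique expansion
$$
\delta h=\sum_{j\le\ord h}\ \sum_i(\partial_j^{f_i}h)\,D_t^j\delta z_i .
$$
This defines derivations $\partial_j^f$ of $F$, linear in $f\in W$. We
abbreviate
$$
[h]_j=\sum_i(\partial_j^{f_i}h)\,g_i .
$$
The image of $\cT$ in $\widehat\Omega$ is finite-dimensional and
$D_t$-stable, hence zero. Thus every $\partial_j^f$ annihilates $\K\cE$.

By (\ref{varc}) we have $\partial_0^fu=f$ and $\partial_0^fu_x=f_x$, and
the other $\partial_j^f$ annihilate $u$ and $u_x$. Clearly
\begin{equation}
\partial_j^f(h_t)=(\partial_j^fh)_t+\partial_{j-1}^fh .
\label{dt}
\end{equation}
Since $D\delta z_i=g_i\delta m$ has order $-1$, the derivation
$\partial_d^f$ commutes with $D$ on functions of order at most $d$.
Applying $\partial_0^f$ and then $\partial^f_{-1}$ to $m_t=-\cL_um$, we
find
$$
\partial_{-1}^fm=-\cL_fm,\qquad \partial_{-2}^fm=\cL_{[u,f]}m .
$$
Inserting these in $DD_t^j\delta z_i=g_iD_t^j\delta m$ gives, for
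$\ord h\le d$,
\begin{equation}
\begin{aligned}
\partial_d^f(h_x)&=(\partial_d^fh)_x,\\
\partial_{d-1}^f(h_x)&=(\partial_{d-1}^fh)_x-[h]_d\,\cL_fm,\\
\partial_{d-2}^f(h_x)&=(\partial_{d-2}^fh)_x-[h]_{d-1}\cL_fm
+[h]_d\big(d\,\cL_f\cL_um+\cL_{[u,f]}m\big).
\end{aligned}
\label{dx}
\end{equation}

\section{The Witt algebra and Hamiltonian considerations}

Define $v\in W_{r'}$ by $v=\ep_{r'}$ if $r'\ne r$, and $v=x\ep_r$ if
$r'=r$. For a polynomial $\pi(x)$ and weight $\beta$,
\begin{equation}
\cL_{\ep_r}(\pi\ep_l)=\big(\pi'+(l+\beta r)\pi\big)\ep_{l+r},
\label{top}
\end{equation}
so the kernel of $\cL_{\ep_r}$ in $\K\cE$ is $\K\ep_{-\beta r}$. Taking
$\beta=-1$ shows that $(\operatorname{ad}\ep_r)^jv$ is nonzero, with
exponent $r'+jr$, for all $j\geq0$. Thus \emph{the Lie algebra
$\mathfrak w\subset\cE$ generated by $W$ is infinite-dimensional}. In
particular, an operator in $F[D]$ that annihilates $\mathfrak w$ is zero.

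For a density $h\in F$ define
$$
R_h=J_h-\ell(\delta h)J .
$$
This measures the failure of $h$ to transform as a density when $m$ is
moved by a diffeomorphism. Of course $R_m=0$. From (\ref{lie}) we have
$J_t=J\cL_u-\cL_uJ$. Together with (\ref{ellt}) and
$\delta(\nabla h)=\nabla\delta h+J_h\delta u$, this gives
\begin{equation}
R_{\nabla h}=(R_h)_t+\cL_uR_h-R_h\cL_u-R_hA^{-1}J .
\label{Rt}
\end{equation}
The next lemma links the two expansions.

\begin{lemma}\label{witt}
Let $h$ be a density with $\ord h\le-1$. Suppose that
$\gamma(f)=\partial_0^f\nabla h$ lies in $\K\cE$ for all $f\in W$. Let
$\mathfrak a$ be the Lie algebra generated by the pairs $(f,\gamma(f))$
under the bracket
$$
[(f,\phi),(k,\psi)]=([f,k],\cL_f\psi-\cL_k\phi).
$$
Then there is a nonzero $P\in F[D]$ such that $PR_h\in F[D]$ and, for all
$(f,\phi)\in\mathfrak a$,
\begin{equation}
P\phi=(PR_h)f,\qquad \cL_fR_h-R_h\cL_f=J_\phi .
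\label{coc}
\end{equation}
If $\gamma=0$, then $R_h=0$.
\end{lemma}

\begin{proof}
Consider the ring generated by $\K\cE$ and the $x$-derivatives of $m$ and
$h$. For $f\in W$, the derivation $Y=-\partial_{-1}^f$ commutes with $D$
on this ring and annihilates $\K\cE$. By (\ref{dt}) it satisfies
\begin{equation}
Ym=\cL_fm,\qquad Yh=\cL_fh-\phi,
\label{Y}
\end{equation}
with $\phi=\gamma(f)$, so it preserves the ring. Taking commutators, we
obtain a derivation $Y$ with these properties for every
$(f,\phi)\in\mathfrak a$. Each $Y$ is a vector field, that is, the
composition of $\delta$ with an $F$-linear functional on $\Omega$, because
this property is preserved by commutators.

Choose a relation $P\delta h=Q\delta m$ with $P\neq0$. Then
$PR_h=PJ_h-QJ$ is a differential operator. Evaluating the relation on $Y$
and using (\ref{Y}) gives the first identity in (\ref{coc}). If
$\gamma=0$, it says that $PR_h$ annihilates $\mathfrak w$, so $R_h=0$.

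For the second identity, fix $(f,\phi)$ and choose $P_1\ne0$ and $P_2$ in
$F[D]$ with $P_1P\cL_f=P_2P$. Apply the first identity to an arbitrary
$(k,\psi)\in\mathfrak a$ and to its bracket with $(f,\phi)$. This shows
that the differential operator
$$
P_2(PR_h)-P_1PJ_\phi-P_1(PR_h)\cL_f
=P_1P\,(\cL_fR_h-J_\phi-R_h\cL_f)
$$
annihilates every $k\in\mathfrak w$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ham}]
We first note that for $\sigma\in F$,
\begin{equation}
\ord D_T\sigma\le-1\quad\Longrightarrow\quad
\begin{cases}\ord\sigma\le-1,\\
\ell(\delta\sigma),\ \ell(\delta D_T\sigma)\text{ have negative degree in }D.
\end{cases}
\label{scalar}
\end{equation}
Indeed, $\delta(D_T\sigma)=D_T\delta\sigma+\sigma_x\delta u$ gives
$\ord\sigma\le-1$. Lemma \ref{witt} in weight zero then gives
$R_\sigma=0$, and (\ref{Rt}) gives $R_{D_T\sigma}=0$. In weight zero,
$R_h=0$ means $\ell(\delta h)=h_xJ^{-1}$.

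For $b=2$ the operator $J=mD+D\circ m$ satisfies (\ref{noether}). Let
$B\ne0$ be another solution, and write
$$
S=pJ^{-1}Bp^{-1}=\sum_{j\le d}s_jD_X^j,\qquad s_d\ne0 .
$$
Since $\cN^*=\cL_u+A^{-1}J$, and $p\nabla p^{-1}=D_T$ in weight $-1$, we
obtain
$$
\sum_j(D_Ts_j)D_X^j=[L,S],\qquad
L=-pA^{-1}Jp^{-1}=aD_X^{1-n}+\cdots,\qquad a=-2p^{3-n}.
$$
Hence $D_Ts_d=0$ and
$$
D_Ts_{d-n}=q,\qquad q=(1-n)\,a\,D_Xs_d-d\,s_d\,D_Xa .
$$
Now (\ref{scalar}) applies to $s_d$ and $D_Xs_d$. Thus $\ord q\le-1$, so
it also applies to $s_{d-n}$, and $\ell(\delta q)$ has negative degree.

On the other hand, $\ell(\delta D_Xa)$ has degree $1$ and
$\ell(\delta a)$ has degree $0$, because $n\ne3$. This forces $d=0$ and
then $D_Xs_0=0$, so $s_0$ is a constant. The solution $B-s_0J$ would have
$d<0$ if it were nonzero, so it vanishes.
\end{proof}

\section{Analysis of the adjoint equation}

We now prove Theorem \ref{cosym}. We first bound the order of a
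cosymmetry, and then apply Lemma \ref{witt}. In this section Lie
derivatives of elements of $\K\cE$ are taken with weight $\la$, and
$\equiv$ means equality modulo $DF$.

\begin{lemma}\label{expo}
Let $h\in\K\cE$. If $\cL_fh$ has all its exponents in $\Gamma\cup\{0\}$
for $f=\ep_r$ and for $f=v$, then $h$ has no positive exponent. If this
holds for all $f\in W$, then $h$ is a polynomial in $x$.
\end{lemma}

\begin{proof}
A component of exponent $l>0$ must be annihilated by $\cL_{\ep_r}$, so it
is a multiple of $\ep_l$ with $l=-\la r$. Then
$\cL_v\ep_l=\la(v_x-rv)\ep_l$ is nonzero and has exponent $l+r'>r'$. Hence
$l+r'=r$, which means that $r'\ne r$ and $b=2-r'/r$. This contradicts
(\ref{hyp}). Negative exponents are treated by reflecting $x$.
\end{proof}

\begin{lemma}\label{image}
Suppose that $\sigma_x=mh$, with $\sigma\in F$ and $h\in\K\cE$. Then
$\ord\sigma\le0$, each $\partial_0^f\sigma$ lies in $\K$, and all
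exponents of $h$ lie in $\Gamma\cup\{0\}$.
\end{lemma}

\begin{proof}
Let $F_0$ be the field generated by $\K$, $\cE$, $p$ and the local
coordinates. It is stable under $D$ and $D_t$, and
$\delta F_0\subset M+\cT$. Both expansions of $\delta u_{ij}$ and
$\delta m_j$ have coefficients in $F_0$. By (\ref{ellt}) so do the series
$\ell(D_t^j\delta\sigma)$, since $\ell(\delta\sigma)=D^{-1}\circ h$.

As $M$ has finite codimension, there is a relation
$\ell(P\delta\sigma)=\ell(\omega)$ with $0\ne P\in F[D_t]$ and
$\omega\in M$. By linear algebra, $P$ and $\omega$ can be chosen with
coefficients in $F_0$. In $\widehat\Omega$ we then have
$\delta\sigma=P^{-1}\omega$, so every $\partial_j^f\sigma$ lies in $F_0$.

Let $d=\max(\ord\sigma,0)$ and $a=[\sigma]_d$. By (\ref{dx}),
$\partial_d^f\sigma\in\K$, so that $a\in\K W$, and
$$
(\partial_{d-1}^f\sigma)_x=\tilde a\,\cL_fm,\qquad
\tilde a=\begin{cases}a,&d\ge1,\\ a-h,&d=0.\end{cases}
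$$
By (\ref{parts}), $m\cL_f\tilde a\in DF_0$, whence
$D^{-1}\circ(\cL_f\tilde a)\in\ell(M)$. Lemmas \ref{indep} and \ref{expo}
show that $\tilde a$ is a polynomial in $x$. If $d\ge1$ this gives $a=0$,
because $0\notin\Gamma$, and that contradicts the choice of $d$. So $d=0$
and $h-a$ is a polynomial.
\end{proof}

\subsection*{Conditions on the leading coefficient}

Let $\rho$ be a cosymmetry of order $d-1\ge0$. Put $\iota=1$ if $d=1$ and
$\iota=0$ otherwise. Set $\nu=\nabla\rho$ and
$\gamma(f)=\partial_{d-1}^f\rho$. By (\ref{dt}),
\begin{equation}
\partial_d^f\nu=\gamma(f),\qquad
\partial_{d-1}^f\nu=\partial_{d-2}^f\rho+\nabla\gamma(f)+\iota\cL_f\rho .
\label{nu}
\end{equation}
For $e\in W$ let $\zeta(e)=\langle e,\nu\rangle+bem\rho$. Then
(\ref{adj}) and (\ref{varc}) give
\begin{equation}
\zeta(e)_x=\rho\,\cL_em,\qquad \nu=\sum_i\zeta(g_i)f_i .
\label{zeta}
\end{equation}
We apply the three formulae (\ref{dx}) to the first of these equations.

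At order $d$ we find that $\langle e,\gamma(f)\rangle\in\K$. So
$\gamma(f)$ and $\alpha(e)=[\zeta(e)]_d$ both lie in $\K W$, and
\begin{equation}
\langle\alpha(e),f\rangle=\langle e,\gamma(f)\rangle .
\label{L0}
\end{equation}

At order $d-1$, the function $C(e,f)=\partial_{d-1}^f\zeta(e)$ satisfies
$$
C(e,f)_x=\alpha(e)\cL_fm+\gamma(f)\cL_em .
$$
By (\ref{parts}), Lemma \ref{image} applies to
$C(e,f)-m\big(f\alpha(e)+e\gamma(f)\big)$. It shows that
$\ord C(e,f)\le0$, that $\partial_0^kC(e,f)\in\K$ for $k\in W$, and that
\begin{equation}
\cL_f\alpha(e)+\cL_e\gamma(f)\quad
\text{has all its exponents in }\Gamma\cup\{0\}.
\label{L1}
\end{equation}

At order $d-2$, put $\sigma=\partial_{d-2}^f\zeta(e)$ and eliminate
$\partial_{d-2}^f\rho$ by (\ref{nu}) and (\ref{zeta}). This gives
\begin{align*}
\sigma_x={}&\sum_iC(e,f_i)g_i\,\cL_fm
-\alpha(e)\big(d\,\cL_f\cL_um+\cL_{[u,f]}m\big)\\
&+\Big(\sum_iC(g_i,f)f_i-\nabla\gamma(f)-\iota\cL_f\rho\Big)\cL_em
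-\iota\rho\,\cL_e\cL_fm ,
\end{align*}
whose right hand side has order at most $0$.

Suppose that $j=\ord\sigma\ge2$. Then (\ref{dx}) shows that $[\sigma]_j$
is a nonzero element of $\K W$ with $m\cL_k[\sigma]_j\equiv0$ for all
$k\in W$. This is impossible by Lemmas \ref{image} and \ref{expo}. Hence
$\ord\sigma\le1$, and (\ref{dx}) gives
$\partial_0^k(\sigma_x)\equiv m\cL_ka_0$ with $a_0=[\sigma]_1\in\K W$.

Now apply $\partial_0^k$ to the displayed formula for $\sigma_x$, and
integrate by parts using (\ref{parts}). The two sums contribute terms with
$a_1,a_2\in\K W$, and we obtain
\begin{multline*}
m\Big(d\,\cL_k\cL_f\alpha(e)-\cL_{[k,f]}\alpha(e)-\cL_e\cL_k\gamma(f)
+\iota\cL_{[f,e]}\gamma(k)\\
+\cL_ka_0+\cL_fa_1+\cL_ea_2\Big)\equiv0 .
\end{multline*}
The last three terms have exponents between $-2r$ and $2r$, as does the
image of (\ref{L1}) under $\cL_k$. Adding that image and using Lemma
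\ref{image}, we conclude that for all $e,f,k\in W$,
\begin{equation}
\begin{gathered}
(d+1)\cL_k\cL_f\alpha(e)-\cL_{[k,f]}\alpha(e)+\cL_{[k,e]}\gamma(f)
+\iota\cL_{[f,e]}\gamma(k)\\
\text{has all its exponents between $-2r$ and $2r$.}
\end{gathered}
\label{L2}
\end{equation}

\begin{lemma}\label{alg}
Let $\alpha,\gamma:W\to\K W$ be linear maps satisfying (\ref{L0}),
(\ref{L1}) and (\ref{L2}). Then $\gamma=0$, except that for $b=2$ and
$d=1$ it may be any $\K$-multiple of the identity.
\end{lemma}

\begin{proof}
The conditions hold separately for the parts of $\alpha$ and $\gamma$ that
shift exponents by a given $s$. So we assume that there is a single shift,
and by reflecting $x$ that $s\ge0$.

\emph{Step 1: reduction to $\alpha(\ep_r)=\gamma(\ep_r)=0$.} This is
automatic if $s>0$, so let $s=0$. Taking $e=f=k=\ep_r$ in (\ref{L2}) and
(\ref{L1}) shows that $\cL_{\ep_r}^2$ annihilates $\alpha(\ep_r)$ and
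$\gamma(\ep_r)$. By (\ref{top}),
$$
\alpha(\ep_r)=a\ep_r,\qquad\gamma(\ep_r)=c\ep_r,\qquad a,c\in\K,
$$
and $a=c=0$ unless $b=2$ or $b=3$.

Put $E_1=\cL_{\ep_r}\cL_v\ep_r$ and $E_2=\cL_v\cL_{\ep_r}\ep_r$, which have
exponent $2r+r'$. From (\ref{L1}) we have
$\cL_{\ep_r}\alpha(v)=-c\cL_v\ep_r$. So (\ref{L2}), with $(e,f,k)$ equal
to $(v,\ep_r,\ep_r)$ and to $(\ep_r,\ep_r,v)$, yields
\begin{equation}
c\big((d-\iota)E_1+(1+\iota)E_2\big)=0,\qquad
(d+1)aE_2+(c-a)(E_2-E_1)=0 .
\label{EE}
\end{equation}

If $b=2$, then $E_2=0$ and $E_1\ne0$. Hence $a=c$, and $c=0$ unless $d=1$.
For $d=1$ the pair $\alpha=\gamma=\mathrm{id}$ is a solution, arising from
$\rho=u$, and we subtract $c$ times it.

If $b=3$, then (\ref{L1}) gives $c=-a$, and
$E_2=2r(v_x-rv)\ep_{2r}\ne0$. Suppose that $a\ne0$. The determinant of
(\ref{EE}) must vanish, so $(d-\iota)(d-1)=2(1+\iota)$. This means that
$d=2$ and $2E_1+E_2=0$. For $r'\ne r$ that is false, since
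$$
2E_1+E_2=-4(r-r')^2\ep_{2r+r'} .
$$
For $r'=r$, take $e=f=k=y\ep_r$ in (\ref{L2}), where $y=x+\tau$ with
$\tau\in\C$, and write $\alpha(f)=\pi(y)\ep_r$. We get
$$
(y\partial_y-2)(y\partial_y-ry-2)\pi=0 .
$$
If $\pi\ne0$, its highest power of $y$ must be $1$ and its lowest must be
$2$, which is absurd. So $\alpha(y\ep_r)=0$ for every $\tau$, and $a=0$
after all.

\emph{Step 2: vanishing.} Put $l=(b-1)r$. Setting one argument of
(\ref{L1}) equal to $\ep_r$ shows that any value of $\alpha$ or $\gamma$
with a positive exponent is annihilated by $\cL_{\ep_r}$. It is therefore
a multiple of $\ep_l$.

Suppose that $\gamma\ne0$, and choose $e,f$, each of a single exponent,
for which (\ref{L0}) is nonzero. The exponents of $\alpha(e)$ and
$\gamma(f)$ are nonzero and have sum $s\ge0$, so one of them is positive.
Thus $l$ is a positive root, and a nonzero multiple of $\ep_l$ is a value
of $\alpha$ or of $\gamma$.

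Let $l\ne r$, so that $l\le r'$. Only (\ref{L1}) is needed in this case,
so by symmetry we may suppose that the value is $\alpha(e)$. If
$\gamma(v)\ne0$, then $r'+s=l$, so $l=r'$ and $b=1+r'/r$, contrary to
(\ref{hyp}). If $\gamma(v)=0$, then (\ref{L1}) with $f=\ep_r$ and $f=v$
contradicts Lemma \ref{expo}.

Let $l=r$, so that $b=2$ and $\cL_{[v,\ep_r]}\ep_r=-E_1\ne0$. Since
$\gamma(v)$ is a multiple of $\ep_r$, condition (\ref{L2}) with
$(e,f,k)=(\ep_r,v,v)$ gives $\gamma(v)=0$. Then (\ref{L2}) with $k=v$ and
$f=\ep_r$ shows that no nonzero multiple of $\ep_r$ is a value of
$\alpha$. With $k=v$ and $e=\ep_r$ it shows the same for $\gamma$. This
is a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{cosym}}

By Lemma \ref{alg}, any cosymmetry has the form $cu+\rho$, where
$\ord\rho\le-1$, $c\in\K$, and $c=0$ unless $b=2$. With $\nu=\nabla\rho$
and $\mu=J^*\rho$, equation (\ref{adj}) becomes
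\begin{equation}
A\nu=\mu-c_tm .
\label{red}
\end{equation}
The right hand side has negative order, so $\partial_0^f\nu\in\K W$. Thus
Lemma \ref{witt} applies to $\rho$. We use it to determine
$R=R_\rho=\sum_j\varrho_jD^j$; the outcome reflects the classical
cocycles of vector fields with values in densities \cite{fuks}.

The coefficient of $D^j$ in $\cL_fR-R\cL_f$ is
$$
(\varrho_j)_xf+(\la+1-j)\varrho_jf_x
-\tfrac12(j+1)(j-2)\varrho_{j+1}f_{xx}+\cdots,
$$
where the dots contain finitely many higher derivatives of $f$. For
$j\ne0,1$ it vanishes on $\mathfrak w$ by (\ref{coc}), and hence
identically. The $f_{xx}$ terms show that only
$\varrho_0,\dots,\varrho_3$ can be nonzero. The other two terms give
$\varrho_2=0$, since $b\ne0$. They also give $\varrho_3\in\K$, with
$\varrho_3=0$ unless $b=-1$.

For $(f,\phi)\in\mathfrak a$, the coefficients of $D^1$ and $D^0$ in
(\ref{coc}) now read
\begin{equation}
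\begin{aligned}
\la(\phi-\varrho_3f_{3x})&=\cL_f\varrho_1,\\
(\phi-\varrho_3f_{3x})_x&=f(\varrho_0)_x+(\la+1)f_x\varrho_0
+f_{xx}\varrho_1 ,
\end{aligned}
\label{low}
\end{equation}
where $\varrho_1$ has weight $\la$. For the generators of $\mathfrak a$
we have $f\in W$ and $\phi\in\K W$.

Suppose that $\la\ne0$. Then $\cL_f\varrho_1\in\K W$ for all $f\in W$. The
choices $f=\ep_{\pm r}$ show that $\varrho_1\in\K\cE$, and by Lemma
\ref{expo} it is a polynomial in $x$. Taking $f=x^j\ep_r\in W$ with $j$
maximal shows that $\varrho_1\in\K$. So $\phi=Rf-\varrho_0f$ throughout
$\mathfrak a$. The first identity in (\ref{coc}) then says that
$P\circ\varrho_0$ annihilates $\mathfrak w$, and therefore $\varrho_0=0$.

Suppose that $\la=0$. Then (\ref{low}) gives $\varrho_1\in\K$ and
$f\varrho_0\in\K W+\K$ for $f\in W$. The same choices of $f$ show that
$\varrho_0\in\K$.

In all cases, therefore,
$$
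R=\varrho_3D^3+\varrho_1D+\varrho_0,\qquad\varrho_j\in\K,
$$
with $\varrho_3=0$ unless $b=-1$, and $\varrho_0=0$ unless $b=1$. Direct
calculation gives
$$
\cL_uR-R\cL_u=J_{Ru},\qquad
RJ+J^*R=J_{\varrho_3m_{3x}+\varrho_1m_x}+\varrho_0m_x ,
$$
where the subscripts have weights $\la$ and $2$ respectively. The
expression $\mu=\la m_x\rho-bm\rho_x$ is a bilinear operation on densities
that commutes with Lie derivatives and has values of weight $2$. Hence
$R_\mu=J^*R$.

Apply $h\mapsto\ell(\delta h)J$ to (\ref{red}). Using (\ref{Rt}) and the
fact that $R$ commutes with $A$, we obtain
$$
A\circ(J_{\nu-Ru}-R_t)=2\tilde\mu D+\tilde\mu_x-\varrho_0m_x,\qquad
\tilde\mu=\mu-c_tm-\varrho_3m_{3x}-\varrho_1m_x .
$$
The left hand side is either zero or of degree at least $n$, so both sides
vanish. From the right hand side, $\tilde\mu=0$ and $\varrho_0=0$, so
$A(\nu-Ru)=0$ by (\ref{red}). From the left hand side, $(\nu-Ru)_x=0$.
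Since $A(0)\ne0$, it follows that $\nu=Ru$, and then that $R_t=0$.

Thus $\nabla\rho=\varrho_3u_{3x}+\varrho_1u_x$ with constant coefficients.
Subtracting constant multiples of the known cosymmetries, we may assume
that $\nabla\rho=0$ and $J^*\rho=c_tm$. Writing $\rho=\theta p^\la$, we get
$$
D_T\theta=0,\qquad -bp\,\theta_x=c_tm .
$$
If $b\ne2$, then $\theta$ is a constant. If $b=2$, then
$D_X\theta=-c_t/2$, and applying $D_T$ gives $c_{tt}=0$. So $c=c_0+c_1t$
and $\theta=c_2-c_1X/2$, with constants $c_0,c_1,c_2$. This is the stated
list of cosymmetries.

Finally, let $b=2$ and let $\varphi$ be a symmetry. The linearization of
$p_t=-(pu)_x$ allows us to extend the covering by a variable $y$ with
$y_x=A\varphi/(2p)$ and $D_Ty=-p\varphi$. Then $\eta=y/p$ satisfies
$J\eta=A\varphi$ and $\nabla\eta=-\varphi$, so it is a cosymmetry.
Applying $\nabla$ to the list shows that $\varphi$ is a combination of
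$u_x$, $u_t$ and $u+tu_t$. By Cramer's rule its coefficients lie in the
original field. \qed

\section{Prolongation structures}

To deduce Theorem \ref{main}, we attach a cosymmetry to each form
$\vartheta\in\Omega$ such that $D\vartheta$ and $D_t\vartheta$ lie in $M$.
Write $D\vartheta=P\delta u$ and $D_t\vartheta=Q\delta u$, with
$P,Q\in F[D,D_t]$. Then
$$
D_tP-DQ=Z\Lambda,\qquad Z=\rho+D_tZ_1-DZ_2,
$$
for some operators $Z,Z_1,Z_2$, where $\rho=Z^*1$. Taking adjoints and
applying them to $1$ shows that $\rho$ is a cosymmetry. We call it the
\emph{multiplier} of $\vartheta$. It does not depend on the choice of $P$
and $Q$, it is linear in $\vartheta$ over the constants, and it vanishes
for $\vartheta\in M$.

For any cosymmetry $\rho$, integration by parts gives
$\rho\Lambda=D_t\circ\rho A-DQ_0$ for some $Q_0\in F[D]$. Hence
$$
D_t(P-Z_1\Lambda-\rho A)=D(Q-Z_2\Lambda-Q_0).
$$
Writing operators with their coefficients on the right, we see that
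$P-Z_1\Lambda-\rho A$ is divisible by $D$ on the left. Therefore
\begin{equation}
D(\vartheta-\omega)=\rho\,\delta m\qquad\text{for some }\omega\in M .
\label{mult}
\end{equation}
Conversely, if (\ref{mult}) holds with a cosymmetry $\rho$, then
$D_t(\vartheta-\omega)-Q_0\delta u$ lies in $\cT\cap M=0$. So $\rho$ is
the multiplier.

\begin{proof}[Proof of Theorem \ref{main}]
Adjoin to (\ref{cov}) potentials $\sigma_i$ with
$d\sigma_i=h_i\,dx+\cF_i\,dt$. One of them is $X$. By (\ref{mult}), the
multiplier of $\delta\sigma_i$ is $\rho_i$.

We need an expansion for two-forms. Send $\omega\wedge\omega'$ to the
double series of symbols
$$
\ell(\omega)(\xi_1)\,\ell(\omega')(\xi_2)
-\ell(\omega')(\xi_1)\,\ell(\omega)(\xi_2).
$$
This defines a map on $\Omega\wedge\Omega$ with kernel
$\cT\wedge\Omega$. The part of highest total degree in a nonzero image is
a Laurent polynomial, and the action of $D$ multiplies it by
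$\xi_1+\xi_2$.

\emph{Step 1.} We claim that
\begin{equation}
\Omega=M+\sum_iF\,\delta\sigma_i+\cT .
\label{span}
\end{equation}
Temporarily adjoin an invertible matrix $\Phi$ with $\Phi_x=-\Phi U_w$ and
$\Phi_t=-\Phi V_w$. These equations are compatible because (\ref{cov}) is.
Each component $\vartheta$ of $\Phi\,\delta w$ has its derivatives in $M$,
so it has a multiplier, which is described by Theorem \ref{cosym}.

Suppose that $b=2$ and that this multiplier involves $Xp^{-1}-2tu$.
Combining (\ref{mult}) for $\vartheta$ and for the $\delta\sigma_i$, with
coefficients in $\K$, we obtain a form $\vartheta'$ with
$D\vartheta'=X\delta p$. Then $D(\delta\vartheta')=\delta X\wedge\delta p$.
But the leading part of the image of $\delta X\wedge\delta p$ is
$(2p)^{-2}(\xi_1^{-1}-\xi_2^{-1})$, which is not divisible by
$\xi_1+\xi_2$. This is a contradiction.

So each multiplier is a combination of the $\rho_i$. By (\ref{mult}), the
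components of $\ell(\delta w)$ lie in the span of $\ell(M)$ and the
$\ell(\delta\sigma_i)$ over the extended field. All these series have
coefficients in $F$, so the same is true over $F$. This proves
(\ref{span}).

\emph{Step 2.} We show that $\cT$ is a completely integrable Pfaffian
system. Let $\vartheta^a$ be a basis of $\cT$. Since $\cT$ is $D$-stable,
the images of the $\delta\vartheta^a$ span a finite-dimensional $D$-stable
space of double series. As $D$ raises the total degree, this space is
zero, so $\delta\vartheta^a\in\cT\wedge\Omega$. It follows that
$$
d\vartheta^a=\delta\vartheta^a+dx\wedge D\vartheta^a
+dt\wedge D_t\vartheta^a
$$
lies in the ideal generated by $\cT$.

Only finitely many coordinates are involved, so the Frobenius theorem
applies. Near a generic point, $\cT$ is spanned by differentials $dI$.
These are contact forms, so the functions $I$ are constants. By
(\ref{span}) we can select $I=(I^1,\dots,I^N)$ with
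$\det(\partial I/\partial w)\ne0$.

\emph{Step 3.} Every constant $C$ is a function of $I$ alone. To see this,
use $I$ in place of $w$ as coordinates. The derivatives
$c_i=\partial C/\partial\sigma_i$ and $\partial C/\partial I^a$ are again
constants. So the form
$$
\delta C-\sum_a\frac{\partial C}{\partial I^a}\,\delta I^a
=\sum_ic_i\,\delta\sigma_i+\omega,\qquad\omega\in M,
$$
is annihilated by $D$ and $D_t$. Its multiplier $\sum c_i\rho_i$ therefore
vanishes, which gives $c_i=0$. Then $\omega\in\cT\cap M=0$. Thus $C$
depends only on $x$, $t$ and $I$, and being a constant, only on $I$.

\emph{Step 4.} In the original coordinates, the operators
$\partial/\partial\sigma_i$ commute with each other and with $D,D_t$. By
Step 3, $\partial I/\partial\sigma_i=-v_i(I)$ for some commuting vector
fields $v_i$. Let $\tilde w$ be obtained from $I$ by freezing the
$\sigma_i$ at their values at the chosen point. The equations
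$DI=D_tI=0$ become
$$
\tilde w_x=\sum_ih_iv_i(\tilde w),\qquad
\tilde w_t=\sum_i\cF_iv_i(\tilde w),
$$
which is the required form.

For a linear system, take $w$ to be coordinates of $\Psi$ in the Lie group
of $\mathfrak g$. Fixing the value of $I$ gives a solution $\Psi=G$ that
depends only on the local coordinates and the $\sigma_i$. Each
$\partial G/\partial\sigma_i$ is also a solution, so the entries of
$C_i=G^{-1}\partial G/\partial\sigma_i$ are constants. They are numbers,
by Step 3 with $N=0$, and equality of mixed derivatives gives
$[C_i,C_j]=0$. Hence $G=G_0\exp(\sum\sigma_iC_i)$ with $G_0$ local, and
$G_0$ is the required gauge transformation. The statement on conservation
laws is the case of $1\times1$ matrices.
\end{proof}

\section{Conclusions}

The assertion of Holm and Hone that (\ref{fifth}) has no Lax pair is
correct, and their assumptions on its form are unnecessary. At every
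order, the prolongations are abelian and record only the conservation of
$m$, $\sqrt m$ and $mu$. There are no higher or nonlocal symmetries in any
covering, and no second Hamiltonian operator. The same holds for every
$H^k$ geodesic equation with integer $k\geq2$. For Camassa--Holm the
argument breaks down, as it must, because $\mathfrak w$ is
three-dimensional.

Our results are local and analytic, and they concern finitely many
nonlocal variables. They do not address the finite-dimensional pulson
systems.

The values of $b$ excluded by (\ref{hyp}) remain unclassified, and some
exclusion is necessary. For the operator in (\ref{fifth}), the only
nonzero excluded value is $b=\frac32$. In that case put $q=4u-u_{xx}$, so
that $m=q-q_{xx}$. Modulo $x$-derivatives,
$$
\big(\tfrac12mq\big)_t\equiv m\big(uq_x-\tfrac12u_xq\big)
\equiv\tfrac14(u_{3x}-4u_x)q^2=-\tfrac14q^2q_x\equiv0 .
$$
So $mq$ is a further conserved density, and $q$ is a cosymmetry outside
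the list in Theorem \ref{cosym}. It would be interesting to know whether
all coverings of this exceptional equation are still abelian.

\end{document}
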